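\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\title{The Hadwiger Conjecture up to Polylogarithmic Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hadwiger Conjecture, which was recently disproved, asserts that every graph with no $K_t$-minor can be partitioned into $t-1$ independent sets. We prove that it holds up to polylogarithmic errors: every such graph has a vertex partition into $t+O(\log^2t)$ parts, each inducing a subgraph whose components have $(\log t)^{O(1)}$ vertices. Previous results with close to $t$ parts rely on the Graph Minor Structure Theorem and allow far larger components. Our theorem holds for list colouring, where we show that components of order $\Omega(\log t/\log\log t)$ are unavoidable. We also show that $t-1$ parts, with components whose order is independent of $t$, can cover all but an $\varepsilon$-fraction of any vertex weighting. The main proof combines (1) a new layering theorem for graphs with no $K_t$-minor, (2) a lower bound on the largest induced subgraph with small components, and (3) a random list colouring argument.
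\end{abstract}

\maketitle

\section{Introduction}

Much of the work on colouring and graph minors has been driven by the following conjecture of Hadwiger~\cite{Hadwiger}; see \cite{Seymour} for its history\footnote{Graphs are finite and simple, and logarithms are binary. The \emph{density} of a non-empty graph $G$ is $|E(G)|/|V(G)|$. A set of vertices is \emph{connected} if it induces a non-empty connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. Thus $G$ has a $K_t$-minor if and only if it has $t$ disjoint, pairwise adjacent, connected sets, called \emph{branch sets}. We write $N[X]$ for the set of vertices that are in $X$ or have a neighbour in $X$. A \emph{weighting} $w$ assigns a non-negative real to each vertex, and $w(X):=\sum_{v\in X}w(v)$.}.

\medskip\noindent\textbf{Hadwiger Conjecture.}
If $G$ has no $K_t$-minor then $\chi(G)\leq t-1$.
\medskip

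The conjecture holds for $t\leq6$ \cite{RST}, but OpenAI~\cite{OpenAIa} recently showed that for large $t$ it fails by a constant factor. On the other hand, Norin and Steiner~\cite{NS} proved that $O(t)$ colours suffice. OpenAI~\cite{OpenAIb} extended this to list colouring, and Postle and Wood~\cite{PW} obtained explicit constants.

It is natural to ask how far from proper a colouring must be if it uses only about $t$ colours. A set $I$ of vertices in a graph $G$ is \emph{$c$-clustered} if every component of $G[I]$ has at most $c$ vertices. A colouring (not necessarily proper) has \emph{clustering} $c$ if every colour class is $c$-clustered. So proper colourings are those with clustering $1$. We say that $G$ is \emph{$k$-choosable with clustering $c$} if, whenever each vertex $v$ has a list $L(v)$ of at least $k$ colours, there is a colouring with clustering $c$ in which each vertex receives a colour from its list.

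Kawarabayashi and Mohar~\cite{KM} proved that graphs with no $K_t$-minor are $\lceil\frac{31}{2}t\rceil$-choosable with clustering bounded by a function of $t$. Wood~\cite{Wood} reduced the number of colours to $\lceil\frac{7t-3}{2}\rceil$, using a result announced by Norin and Thomas. After several further improvements for ordinary colouring (see \cite{DEMW}), the optimal number of colours was reached.

\begin{theorem}[Dujmovi\'c, Esperet, Morin and Wood \cite{DEMW}]\label{thm:DEMW}
For some function $f$, every graph with no $K_t$-minor is $(t-1)$-colourable with clustering $f(t)$.
\end{theorem}

Dvo\v{r}\'ak and Norin~\cite{DN} have announced a list version. In these results the clustering is very large, since the proofs depend on the Graph Minor Structure Theorem. An elementary proof, with linear clustering, is known if the number of colours is doubled.

\begin{theorem}[van den Heuvel and Wood \cite{HW}]\label{thm:HW}
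For $t\geq4$, every graph with no $K_t$-minor is $(2t-2)$-colourable with clustering $\lceil\frac{t-2}{2}\rceil$.
\end{theorem}

To our knowledge, clustering $o(t)$ has not been obtained with $(2-\varepsilon)t$ colours for any $\varepsilon>0$. Our main result brings both parameters to within a polylogarithmic additive term of the values in the Hadwiger Conjecture.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $t\geq3$, every graph with no $K_t$-minor is $(t+C\log^2t)$-choosable with clustering $(\log t)^C$.
\end{theorem}

At least $t-1$ colours are needed, however large the clustering is \cite{EKKOS}. The clustering in Theorem~\ref{thm:main} is best possible apart from the exponent, even if considerably more colours are allowed.

\begin{theorem}\label{thm:lower}
For all sufficiently large $t$, some graph with no $K_t$-minor is not $(t+\frac{t}{\log t})$-choosable with clustering $\frac{\log t}{100\log\log t}$.
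\end{theorem}

Thus for every list size between $t+C\log^2t$ and $t+\frac{t}{\log t}$, the optimal clustering is $(\log t)^{\Theta(1)}$. For ordinary colouring, both error terms can be removed at the cost of leaving a few vertices uncoloured.

\begin{theorem}\label{thm:almost}
Let $t\geq2$ and $m\geq3$ be integers, let $G$ be a graph with no $K_t$-minor, and let $w$ be a weighting of $G$. Then some induced subgraph of weight at least $(1-\frac2m)\,w(V(G))$ is $(t-1)$-colourable with clustering $m^2$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three parts. First, we divide the vertices into layers, so that any two consecutive layers induce a graph of bounded degree, and each vertex has at most $t-2$ neighbours two or more layers above it (Section~\ref{sec:layer}). These neighbours can be turned into a clique by contractions. It follows that, locally, the vertices to which they leave only about $\ell$ colours have no complete minor of order much more than $\ell$. Second, we show that a graph of moderate order with no $K_h$-minor has a clustered set containing much more than a $\frac1h$-fraction of its vertices (Section~\ref{sec:clustered}). Third, we use such sets to colour the layers at random, from the top down (Section~\ref{sec:list}).

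We need only two results from graph minor theory.

\begin{theorem}[Kostochka \cite{Kostochka}, Thomason \cite{Thomason}]\label{thm:KT}
There is a constant $\gamma$ such that for all $h\geq2$, every non-empty graph with no $K_h$-minor has density at most $\gamma h\sqrt{\log h}$.
\end{theorem}

\begin{theorem}[Alon, Seymour and Thomas \cite{AST}]\label{thm:AST}
Every $n$-vertex graph with no $K_h$-minor has a set of at most $h^{3/2}\sqrt n$ vertices whose complement is $\frac23n$-clustered. Consequently, for every $c\geq1$, it has a set of at most $6h^{3/2}n/\sqrt c$ vertices whose complement is $c$-clustered.
\end{theorem}

The second statement follows from the first in the standard way. Repeatedly split a component with $m>c$ vertices, and charge $h^{3/2}/\sqrt m$ to each of its vertices. The total charge to a vertex is at most $h^{3/2}c^{-1/2}\sum_{i\geq0}(\frac23)^{i/2}<6h^{3/2}c^{-1/2}$.

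\section{List Colouring}\label{sec:list}

This section proves Theorems~\ref{thm:main} and \ref{thm:lower}. We use the following standard tools; see \cite{AS} for the first two.

\smallskip\noindent\emph{Chernoff bounds.} Let $\xi$ be a sum of independent $\{0,1\}$-valued random variables. If $\mathbb E\xi\geq\mu$ then $\Pr(\xi\leq\mu/2)\leq e^{-\mu/8}$. If $\mathbb E\xi\leq\mu$ then $\Pr(\xi\geq2\mu)\leq e^{-\mu/3}$.

\smallskip\noindent\emph{Local Lemma.} Consider finitely many events determined by independent random variables. Suppose that each event has probability at most $p$, and shares variables with at most $D$ of the events (including itself). If $epD\leq1$ then with positive probability none of the events occurs.

\smallskip\noindent\emph{Minimax Theorem.} Let $\mathcal F$ be a family of subsets of a finite set $Y$, and let $p:Y\to\mathbb R$. Suppose that for every weighting $w$ of $Y$, some $I\in\mathcal F$ has $w(I)\geq\sum_{v\in Y}p(v)w(v)$. Then there is a random $I\in\mathcal F$ with $\Pr(v\in I)\geq p(v)$ for all $v\in Y$.

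\smallskip
The next two theorems are proved in Sections~\ref{sec:layer} and \ref{sec:clustered} respectively. Given a function $\lambda:V(G)\to\{0,1,2,\dots\}$, call $\lambda(v)$ the \emph{level} of $v$, and let
\[
V_j:=\{v:\lambda(v)=j\}\qquad\text{and}\qquad S_j:=\{v:\lambda(v)\geq j\}.
\]
The sets $V_j$ are the \emph{layers}. An edge may join any two layers.

\begin{theorem}\label{thm:layer}
Let $t$ be sufficiently large, and let $G$ be a graph with no $K_t$-minor. Then there is a function $\lambda:V(G)\to\{0,1,2,\dots\}$ with the following properties.
\begin{enumerate}
\item[(L1)] Each vertex $v$ has fewer than $t^6$ neighbours of level at least $\lambda(v)-1$.
\item[(L2)] Let $j\geq0$, let $X\subseteq V(G)-S_{j+1}$ be a connected set such that $G[X]$ has radius at most $t$, and let $Z:=N[X]\cap S_{j+2}$. Then the graph obtained from $G[X\cup Z]$ by making $Z$ a clique is a minor of $G$.
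\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:clustered}
Let $b$ be a sufficiently large integer, and let $h,n\leq2^b$ be positive integers. Then every $n$-vertex graph with no $K_h$-minor has a $b^{106}$-clustered set of at least $\min\{\frac12,\frac bh\}\,n$ vertices.
\end{theorem}

Property (L2) is used through the following lemma.

\begin{lemma}\label{lem:clique}
Let $t\geq2$ and $\ell\geq1$ be integers, and let $Z$ be a clique in a graph $H$ with no $K_t$-minor. Let $Y\subseteq V(H)-Z$ be a set of vertices, each with at least $t-\ell$ neighbours in $Z$. Then $H[Y]$ has no $K_h$-minor, where $h:=10\ell\lceil\log t\rceil$.
\end{lemma}

\begin{proof}
Suppose that $H[Y]$ has a $K_h$-minor, and fix its branch sets. We have $t-\ell\leq|Z|\leq t-1$, so each branch set is non-adjacent to fewer than $\ell$ vertices of $Z$. Let $Z'$ be the set of vertices in $Z$ that are non-adjacent to at most $h/4$ branch sets. Then $|Z-Z'|\leq4\ell$, implying $|Z'|\geq t-5\ell$.

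We choose $5\ell$ disjoint groups, each consisting of $\lceil\log t\rceil$ branch sets, one branch set at a time. At every step at least $h/2$ branch sets are unused, so each vertex in $Z'$ is adjacent to at least half of the unused branch sets. Hence we can choose an unused branch set that is adjacent to at least half of those vertices in $Z'$ that have no neighbour in the current group. Since $|Z'|<t$, every vertex in $Z'$ has a neighbour in each completed group. The unions of the groups and the vertices of $Z'$ are the branch sets of a complete minor of order at least $t$, which is a contradiction.
\end{proof}

From now on in this section, $t$ is sufficiently large. A \emph{piece} of a graph $W$ is a connected set $X$ of at most $t^{52}$ vertices such that $W[X]$ has radius at most $t$. Its \emph{interior} $X^\circ$ is the set of vertices in $X$ all of whose neighbours in $W$ lie in $X$. The next lemma covers a bounded degree graph evenly by pieces. Its first step is a quantitative form of the fractional fragility studied by Dvo\v{r}\'ak~\cite{Dvorak}, combined with the usual ball-growing argument.

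\begin{lemma}\label{lem:cover}
Let $W$ be a graph with no $K_t$-minor and with maximum degree less than $t^6$. Then there is a family $\XX$ of pieces of $W$, with repetitions allowed, such that every vertex is in at most $2t^2$ members of $\XX$, and is in the interior of at least $t^2/32$ members of $\XX$.
\end{lemma}

\begin{proof}
Let $\Delta:=t^6$ and $B:=4\Delta^2$. A ball of radius $r$ in $W$ has at most $\Delta^r$ vertices. We first show that for every weighting $w$, there are disjoint pieces whose interiors have total weight at least $\frac1{16}w(V(W))$.

Say a vertex $v$ of positive weight has \emph{class} $a\in\mathbb Z$ if $B^a\leq w(v)<B^{a+1}$. Let $U$ be the union of the even classes or the union of the odd classes, whichever is heavier. Discard each vertex of $U$ that is within distance $2$ of a vertex $u\in U$ of higher class. Each such $u$ is responsible for at most $\Delta^2$ discarded vertices, each of weight at most $w(u)/B$. So the discarded weight is at most $\frac14w(U)$. Let $U_a$ be the set of remaining vertices of class $a$. The sets $N[U_a]$ are pairwise disjoint.

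By Theorem~\ref{thm:AST}, there is a set $T_a\subseteq N[U_a]$ such that $N[U_a]-T_a$ is $t^{52}$-clustered and
\[
|N[T_a]|\leq\Delta\cdot6t^{3/2}\,t^{-26}\,\Delta|U_a|\leq\frac{|U_a|}{2B}.
\]
Call the vertices in $U_a-N[T_a]$ \emph{active}. They have weight at least $\frac12w(U_a)$. Summing over $a$, the active weight is at least $\frac3{16}w(V(W))$.

Consider a component $Q$ of $W[N[U_a]-T_a]$. We repeatedly remove a piece from $Q$, maintaining the property that $Q$ contains all the neighbours in $W$ of its active vertices. Let $v$ be an active vertex in $Q$, and let $\omega_i$ be the active weight within distance $i$ of $v$ in $Q$. Since $B^a\leq\omega_i\leq t^{52}B^{a+1}$ for all $i\geq0$, some $i\leq2\log(t^{52}B)\leq t-1$ satisfies $\omega_{i+2}\leq2\omega_i$. The ball $X$ of radius $i+1$ about $v$ in $Q$ is a piece, and $w(X^\circ)\geq\omega_i$. Deactivate the vertices within distance $i+2$ of $v$ in $Q$, and then delete $X$ from $Q$. The stated property is maintained. Continue until no vertex is active. Doing this for every $a$ and $Q$ gives disjoint pieces whose interiors have total weight at least $\frac3{32}w(V(W))$, as required.

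By the Minimax Theorem, there is a random family of disjoint pieces such that each vertex is in the interior of one of them with probability at least $\frac1{16}$. Let $y_X$ be the probability that $X$ is in this family. For each vertex $v$,
\[
\sum_{X:\,v\in X}y_X\leq1\qquad\text{and}\qquad\sum_{X:\,v\in X^\circ}y_X\geq\tfrac1{16}.
\]
For each piece $X$, make $t^2$ independent trials with success probability $y_X$, and put one copy of $X$ in $\XX$ for each success. By the Chernoff bounds, the conclusion of the lemma fails at a given vertex with probability at most $2e^{-t^2/128}$. The events for two vertices share a trial only if the vertices are within distance $2t$. Since $2e\cdot e^{-t^2/128}\Delta^{2t}\leq1$, the Local Lemma completes the proof.
\end{proof}

We now set up the proof of Theorem~\ref{thm:main}. Let
\[
g:=\lceil52\log t\rceil,\qquad s:=2^{15}g^2,\qquad c:=g^{636}.
\]
Let $G$ be a graph with no $K_t$-minor, in which each vertex $v$ has a list $L(v)$ of $t+s$ colours. Let $\lambda$ be given by Theorem~\ref{thm:layer}. For each vertex $v$, define
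\[
\ell(v):=t+s-|N[\{v\}]\cap S_{\lambda(v)+2}|\qquad\text{and}\qquad p(v):=\frac{2^{11}g}{\ell(v)}.
\]
By (L2) with $X=\{v\}$, the vertex $v$ has at most $t-2$ neighbours in $S_{\lambda(v)+2}$. Thus $s\leq\ell(v)\leq2t$. For $j\geq0$, let $W_j:=G[V_j\cup V_{j-1}]$, where $V_{-1}=\emptyset$. By (L1), $W_j$ has maximum degree less than $t^6$.

\begin{lemma}\label{lem:random}
For each piece $X$ of $W_j$, there is a random $c$-clustered set $I\subseteq X^\circ\cap V_j$ such that $\Pr(v\in I)\geq p(v)$ for all $v\in X^\circ\cap V_j$.
\end{lemma}

\begin{proof}
Let $Y:=X^\circ\cap V_j$, let $w$ be a weighting of $Y$, and let $\sigma:=\sum_{v\in Y}p(v)w(v)$. By the Minimax Theorem, it suffices to find a $c$-clustered subset of $Y$ with weight at least $\sigma$. We may assume that $\sigma>0$.

For $a\geq0$, let $Y_a:=\{v\in Y:2^as\leq\ell(v)<2^{a+1}s\}$. These sets partition $Y$. Since $\sum_{a\geq0}(a+1)^{-2}<2$, some $Y_a$ contributes at least $\sigma/(2(a+1)^2)$ to $\sigma$. For this value of $a$,
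\[
w(Y_a)\geq\frac{2^as\,\sigma}{2^{12}(a+1)^2g}.
\]
Since $Y_a\neq\emptyset$, we have $2^as\leq2t$, and so $a+1\leq g$.

Let $Z$ be the set of vertices in $S_{j+2}$ with a neighbour in $X$. Each $v\in Y_a$ has $t+s-\ell(v)\geq t-2^{a+1}s$ neighbours in $Z$. By (L2) and Lemma~\ref{lem:clique}, $G[Y_a]$ has no $K_h$-minor, where $h:=20\cdot2^asg$.

Let $w_1\geq w_2\geq\cdots$ be the weights of the vertices in $Y_a$. Since $|Y_a|\leq t^{52}$, we have $\sum_{m\leq|Y_a|}\frac1m\leq g$. Hence $mw_m\geq w(Y_a)/g$ for some $m$. Apply Theorem~\ref{thm:clustered} with $b:=g^6$ to the subgraph induced by the $m$ heaviest vertices in $Y_a$; note that $h,m\leq2^b$. We obtain a $c$-clustered set of weight at least
\[
\min\Big\{\frac12,\frac{g^6}{h}\Big\}\frac{w(Y_a)}{g}
\;\geq\;\sigma\min\Big\{\frac{4\cdot2^a}{(a+1)^2},\ \frac{g^3}{20\cdot2^{12}(a+1)^2}\Big\}\;\geq\;\sigma.\qedhere
\]
\end{proof}

Given a partial colouring of $G$, a colour is \emph{free} at an uncoloured vertex $v$ if it is in $L(v)$ and is not assigned to a neighbour of $v$.

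\begin{lemma}\label{lem:induction}
For each $j\geq0$ there is a colouring of $G[S_j]$ such that:
\begin{enumerate}
\item[(C1)] each vertex $v\in S_j$ receives a colour in $L(v)$,
\item[(C2)] the colouring has clustering $c$, and
\item[(C3)] at least $\ell(u)/4$ colours are free at each vertex $u\in V_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $j$. There is nothing to prove if $S_{j-1}=\emptyset$. Suppose that $G[S_{j+1}]$ has been coloured as in the lemma. For $v\in V(W_j)$, let $F(v)$ be the set of colours now free at $v$. By (C3), $|F(v)|\geq\ell(v)/4$ for $v\in V_j$. By the definition of $\ell$, we have $|F(u)|\geq\ell(u)$ for $u\in V_{j-1}$.

Let $\XX$ be the family given by Lemma~\ref{lem:cover} for $W_j$, where repeated pieces count as distinct members. For each $X\in\XX$ and each colour $i$, \emph{select} $X$ for $i$ with probability $\frac1{4t^2}$, and sample a set $I(X,i)\subseteq X^\circ\cap V_j$ as in Lemma~\ref{lem:random}. All these choices are independent. Each vertex is in at most $2t^2$ members of $\XX$. So with probability at least $\frac12$, none of these members is selected for $i$.

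Say $v\in V_j$ \emph{wins} the colour $i$ if exactly one member $X$ containing $v$ is selected for $i$, and $v\in I(X,i)$. Summing over the members whose interior contains $v$, the probability that $v$ wins $i$ is at least
\[
\frac{t^2}{32}\cdot\frac1{4t^2}\cdot\frac12\cdot p(v)=\frac{8g}{\ell(v)}.
\]
Call $v$ \emph{bad} if it wins no colour in $F(v)$. Distinct colours are independent, so $v$ is bad with probability at most $e^{-2g}\leq t^{-104}$.

Say a colour $i$ \emph{spares} $u\in V_{j-1}$ if no member containing $u$ is selected for $i$. Call $u$ \emph{bad} if fewer than $\ell(u)/4$ colours in $F(u)$ spare $u$. By the Chernoff bound, this has probability at most $e^{-\ell(u)/16}\leq e^{-s/16}\leq t^{-104}$.

Whether a vertex is bad depends only on the choices made for the members that contain it. So each of these events shares variables with at most $2t^2\cdot t^{52}$ of them. By the Local Lemma, there is an outcome in which no vertex is bad. Assign to each $v\in V_j$ a colour in $F(v)$ that it wins. Then (C1) holds.

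Suppose that $v\in V_j$ receives colour $i$, and let $X$ be the member containing $v$ that is selected for $i$. Since $v\in X^\circ$, every neighbour of $v$ in $W_j$ is in $X$. In particular, if a neighbour $v'\in V_j$ also receives $i$, then $X$ is the unique member containing $v'$ that is selected for $i$, and so $v'\in I(X,i)$. No neighbour of $v$ in $S_{j+1}$ has colour $i$, since $i\in F(v)$. Hence each monochromatic component that meets $V_j$ lies in a single set $I(X,i)$, which proves (C2). Moreover, $i$ spares no neighbour of $v$ in $V_{j-1}$. So every colour in $F(u)$ that spares $u\in V_{j-1}$ is still free at $u$, which proves (C3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For sufficiently large $t$, apply Lemma~\ref{lem:induction} with $j=0$. For the finitely many remaining values of $t$, Theorem~\ref{thm:KT} and greedy colouring give a proper colouring from lists of bounded size. Increasing $C$ covers these values.
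\end{proof}

We now show that polylogarithmic clustering is necessary. The construction adapts Steiner's lower bound for proper list colouring \cite{Steiner}, which builds on work of Bar\'at, Joret and Wood~\cite{BJW}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m:=\lfloor\frac{\log t}{3\log\log t}\rfloor$, so that $m^{m+1}\leq\sqrt t$. Let $a:=\lfloor(1-\frac2m)t\rfloor$ and $q:=\lceil a/m\rceil$. Take disjoint cliques $A$ and $B$ with $|A|=a$ and $|B|=\lfloor a/4\rfloor$. Form a graph $H$ by adding each edge between $A$ and $B$ independently with probability $1-\frac1m$. With probability tending to $1$:
\begin{enumerate}
\item[(i)] each vertex in $B$ has at most $2a/m$ non-neighbours in $A$, and
\item[(ii)] for any $q$ disjoint non-empty subsets of $B$, each of size at most $m$, fewer than $a/2$ vertices in $A$ are adjacent to all $q$ subsets.
\end{enumerate}
Property (i) follows from the Chernoff bound. For (ii), a given vertex in $A$ is adjacent to all of $q$ given subsets with probability at most $(1-m^{-m})^q\leq e^{-a/\sqrt t}$. There are at most $t^t$ choices for the subsets, and $A$ has at most $2^t$ subsets. So (ii) fails with probability at most $(2t)^te^{-a^2/(2\sqrt t)}=o(1)$. Fix $H$ satisfying (i) and (ii).

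Consider the branch sets of a complete minor in $H$. First suppose that at least $q$ of them are subsets of $B$ of size at most $m$. By (ii), fewer than $a/2$ branch sets are single vertices in $A$, so at most $3a/4$ branch sets are contained in $A$. At most $a/4$ branch sets meet $B$, giving at most $a<t$ in total. Otherwise, at most $q-1+|B|/m\leq2a/m$ branch sets are contained in $B$, giving at most $(1+\frac2m)a<t$ in total. Thus $H$ has no $K_t$-minor.

Let $k:=\lceil t+\frac t{\log t}\rceil$ and $r:=\lfloor\frac{\log t}{100\log\log t}\rfloor$. Give the vertices in $A$ disjoint lists of size $k$, and let $P$ be a set of $\lfloor6t/m\rfloor$ further colours. For each colouring $f$ of $A$ from its lists, attach $ar+1$ new copies of $B$ to $A$ as in $H$. In these copies, give the vertex corresponding to $y\in B$ the list consisting of $P$ and the colours that $f$ assigns to the neighbours of $y$ in $A$. By (i), this list has size at least $(1-\frac2m)a+|P|\geq t+\frac{2t}{m}-2\geq k$. The resulting graph is obtained by pasting copies of $H$ on the clique $A$, so it has no $K_t$-minor.

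Suppose that it has a colouring from these lists with clustering $r$, and let $f$ be the restriction to $A$. The monochromatic components that meet $A$ contain at most $ar$ vertices, so they avoid one of the copies of $B$ attached for $f$. This copy is a clique coloured from $P$. Hence $r\geq|B|/|P|\geq m/25>r$, which is a contradiction.
\end{proof}

\section{Layerings}\label{sec:layer}

This section proves Theorem~\ref{thm:layer}. Given a set $S$ of vertices, one can repeatedly contract a short path that creates a new edge on $S$. Since minors are sparse, only $O(|S|)$ paths are used. This idea appears in the work of Edwards et al.~\cite{EKKOS} on defective colouring, and in the closure lemma of Drange et al.~\cite{Drange}. We apply it to all the sets $S_j$ at once, and also raise any vertex that acquires many neighbours in $S_j$. Each operation can trigger the other, and the point is to show that the process stops.

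\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Let $d:=\lceil\gamma t\sqrt{\log t}\,\rceil$, so that every minor of $G$ has density at most $d$. Let $\theta:=8(2t+1)(d+1)$ and $\Delta:=t^6$. Since $t$ is large, $\Delta\geq32d\theta^2$. Call a path \emph{short} if it has at least one and at most $2t+1$ internal vertices.

We maintain a function $\lambda$, and a set $\PP_j$ of short paths for each $j\geq2$, with the following invariant: the paths in $\PP_j$ have their ends in $S_j$ and their internal vertices in $V_{j-1}$, they are internally disjoint, and no two of them have the same pair of ends. Initially every vertex has level $0$ and every $\PP_j$ is empty. Apply the following operations, in any order, for as long as possible.
\begin{enumerate}
\item[(A$_j$)] Let $j\geq0$. If a vertex $v$ with $\lambda(v)<j+2$ has at least $\Delta$ neighbours in $S_j$, then raise $v$ to level $j+2$.
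\item[(B$_j$)] Let $j\geq2$. Suppose that a short path $P$ has its ends in $S_j$ and no internal vertex in $S_{j-1}$, and that no path in $\PP_j$ has the same ends as $P$. Then raise the internal vertices of $P$ to level $j-1$, and add $P$ to $\PP_j$.
\end{enumerate}
Whenever a vertex is raised, discard the previously stored path (if any) of which it is an internal vertex. Levels never decrease, so the invariant is maintained.

Consider any moment in this process. Contracting each path in $\PP_j$ to an edge shows that $|\PP_j|\leq d|S_j|$. A path is discarded from $\PP_j$ only when one of its internal vertices enters $S_j$. Each vertex enters $S_j$ at most once, and is then internal to at most one path in $\PP_j$. So at most $|S_j|$ paths have been discarded from $\PP_j$. Hence (B$_j$) has been applied at most $(d+1)|S_j|$ times, and has raised at most $(2t+1)(d+1)|S_j|$ vertices.

Let $Y$ be the set of vertices that have been raised by (A$_j$). Each has at least $\Delta$ neighbours in $S_j$. Counting the edges of $G[Y\cup S_j]$ gives $\frac12\Delta|Y|\leq d(|Y|+|S_j|)$. Thus $|Y|\leq4d|S_j|/\Delta$.

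Define $\Phi:=\sum_{v\in V(G)}\theta^{\lambda(v)}$. Since $\theta\geq2$,
\[
\sum_{j\geq0}\theta^j|S_j|=\sum_{v\in V(G)}\sum_{j=0}^{\lambda(v)}\theta^j\leq2\Phi.
\]
Charge each vertex of positive level to the last operation that raised it. Then
\begin{align*}
\Phi&\leq|V(G)|+\sum_{j\geq0}\Big(\theta^{j+2}\,\frac{4d}{\Delta}+\theta^{j-1}(2t+1)(d+1)\Big)|S_j|\\
&\leq|V(G)|+\Big(\frac18+\frac18\Big)\sum_{j\geq0}\theta^j|S_j|\;\leq\;|V(G)|+\frac\Phi2.
\end{align*}
Thus $\Phi\leq2|V(G)|$ at all times. Each operation increases the integer $\Phi$, so the process stops.

At the end, let $v$ be a vertex and let $j:=\max\{\lambda(v)-1,0\}$. Since (A$_j$) does not apply to $v$, property (L1) holds. Now let $j$, $X$ and $Z$ be as in (L2). Any two vertices in $Z$ are joined by a short path whose internal vertices are in $X$, and hence are not in $S_{j+1}$. Since (B$_{j+2}$) does not apply, these two vertices are also the ends of a path in $\PP_{j+2}$. The paths in $\PP_{j+2}$ are internally disjoint. Their internal vertices lie in $V_{j+1}$, which is disjoint from $X\cup Z$. Contracting each such path with ends in $Z$ to an edge proves (L2).
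\end{proof}

\section{Large Clustered Sets}\label{sec:clustered}

This section proves Theorems~\ref{thm:clustered} and \ref{thm:almost}. For the first, we need to know that an edge expander with no dense minor has not many more vertices than its maximum degree. Krivelevich and Nenadov~\cite{KN} proved a sharp result of this type for constant expansion. We need only a crude bound, but with polynomial dependence on the expansion, so we include a proof. For disjoint sets $X$ and $Y$, let $e(X,Y)$ be the number of edges between them.

\begin{lemma}\label{lem:expander}
Let $x$ be a sufficiently large integer, and let $D\geq x^9$. Let $H$ be an $n$-vertex graph with maximum degree at most $D$, where $x^{14}D<n\leq2^x$. Suppose that $e(X,V(H)-X)\geq D|X|/x$ whenever $|X|\leq n/2$. Then $H$ has a minor with density greater than $D$.
\end{lemma}

\begin{proof}
We choose a sparse set of vertices, divide it into groups, and connect most of each group by short paths.

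Every vertex has degree at least $D/x$. Let $\rho:=x^{-6}$, and put each vertex in a set $A$ independently with probability $\rho$. Since $\rho D/x\geq x^2$ and $n\leq2^x$, the Chernoff bounds show that we can choose $A$ so that $\frac12\rho n\leq|A|\leq2\rho n$, and every vertex has between $\rho D/(2x)$ and $2\rho D$ neighbours in $A$. The number $m$ of edges in $H[A]$ satisfies
\begin{equation}\label{eq:m}
m\geq\frac{\rho^2Dn}{8x}\geq\frac{xD^2}{8}>(20D)^2.
\end{equation}
Let $q:=\lceil4\sqrt m\,\rceil\leq5\sqrt m$. Label the vertices in $A$ independently and uniformly from $\{1,\dots,q\}$. An edge of $H[A]$ is \emph{good} if its ends have distinct labels, and no other edge of $H[A]$ has the same pair of labels. A given edge fails to be good with probability at most $\frac1q+\frac{2D}q+\frac{2m}{q^2}\leq\frac12$. Fix a labelling with at least $m/2$ good edges.

We maintain a partition $(T,P,U)$ of $V(H)$, starting with $T=A$ and $P=\emptyset$. Vertices only ever move out of $U$, and we will always have $|T|\leq12n/x^4$. To \emph{prune} is to do the following for as long as possible: if some $X\subseteq U$ satisfies $|X|\leq|U|/2$ and $e(X,U-X)<D|X|/(2x)$, then move $X$ to $P$. This is the only way in which vertices enter $P$, so $e(P,U)\leq D|P|/(2x)$ throughout.

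We claim that $|P|\leq4x|T|$ throughout. If this holds before a pruning move, then $|P|\leq n/10$ before the move, and so $|P|\leq11n/20$ after it. Thus after the move, $\min\{|P|,n-|P|\}\geq\frac34|P|$, and
\[
\frac{3D|P|}{4x}\leq e(P,U)+e(P,T)\leq\frac{D|P|}{2x}+D|T|.
\]
The claim follows.

After pruning, a ball in $H[U]$ with at most $|U|/2$ vertices grows by a factor of at least $1+\frac1{2x}$ when its radius increases by $1$. Since $(1+\frac1{2x})^{2x^2}\geq2^x\geq n$, every ball of radius $2x^2$ in $H[U]$ has more than $|U|/2$ vertices. So any two vertices in $U$ are joined by a path in $H[U]$ with at most $5x^2$ vertices.

We build disjoint sets $B_1,\dots,B_q\subseteq T$, each empty or connected, and initially empty. Process the vertices $v\in A$ in turn. First prune, and then do the following, where $i$ is the label of $v$.
\begin{itemize}
\item If $v$ has no neighbour in $U$, then do nothing.
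\item If $v$ has a neighbour in $U$ but $B_i$ does not, then replace $B_i$ by $\{v\}$.
\item Otherwise, join a neighbour of $v$ to a neighbour of $B_i$ by a path in $H[U]$ with at most $5x^2$ vertices. Move this path to $T$, and add both it and $v$ to $B_i$.
\end{itemize}
Then $|T|\leq(1+5x^2)|A|\leq12n/x^4$, as promised.

Call a vertex in $A$ \emph{live} if it has a neighbour in the final set $U$. Since $U$ only shrinks, each live vertex with label $i$ is in the final set $B_i$. Now $|T\cup P|\leq60n/x^3$. Each vertex in $A$ that is not live has at least $D/x$ neighbours in $T\cup P$, and each vertex has at most $2\rho D$ neighbours in $A$. So at most $120\rho n/x^2$ vertices in $A$ are not live. These are incident to at most $240\rho^2Dn/x^2$ edges of $H[A]$, which is at most $m/4$ by \eqref{eq:m}. Hence at least $m/4$ good edges have both ends live. Contracting the non-empty sets $B_i$ gives a minor with at most $q$ vertices and at least $m/4$ edges. By \eqref{eq:m}, its density is at least $\sqrt m/20>D$.
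\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clustered}]
Let $H$ be the given graph. If $h\leq b^{35}$ then Theorem~\ref{thm:AST} gives a $144h^3$-clustered set of at least $n/2$ vertices, and $144h^3\leq b^{106}$.

Now assume that $h>b^{35}$. Let $D:=bh$ and $x:=b^4$, so that $D\geq x^9$. By Theorem~\ref{thm:KT}, every minor of $H$ has density at most $\gamma h\sqrt b\leq D/4$. So the vertices of degree at most $D$ induce a subgraph $H'$ with $n'\geq n/2$ vertices.

Repeat the following step on $H'$. If a component $Q$ of the current graph has a set $X$ of at most half its vertices with $e(X,V(Q)-X)<D|X|/x$, then delete these edges, and charge $D/x$ to each vertex in $X$. Each vertex is charged at most $\log n\leq b$ times. So the set $F$ of deleted edges satisfies $|F|\leq bDn'/x=hn'/b^2$. By Lemma~\ref{lem:expander}, each component of $H'-F$ has at most $x^{14}D=b^{57}h$ vertices.

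Sample each vertex of $H'$ independently with probability $p:=4b/h$. Discard one end of each edge in $F$ that has both ends sampled. The expected number of such edges is $p^2|F|\leq\frac14pn'$. Also discard each sampled vertex whose component in $H'-F$ contains more than $4pb^{57}h=16b^{58}$ other sampled vertices. By Markov's inequality, the expected number of such vertices is at most $\frac14pn'$. The remaining set is $(16b^{58}+1)$-clustered in $H$, and its expected size is at least $\frac12pn'\geq bn/h$.
\end{proof}

The proof of Theorem~\ref{thm:almost} is independent of the arguments above. It follows the proof by Reed and Seymour~\cite{RS} that graphs with no $K_t$-minor have fractional chromatic number at most $2t-2$, and we borrow their terminology. Their parity argument is replaced by a choice among many terminals. Minimal connected subgraphs with few terminals are also used in \cite{HW}.

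\begin{proof}[Proof of Theorem~\ref{thm:almost}]
An \emph{egg} is a connected set $X$ that contains an $m^2$-clustered set of weight at least $(1-\frac2m)w(X)$, called its \emph{yolk}. We use the following observation.
\begin{enumerate}
\item[$(*)$] Let $Y$ be the union of the vertex sets of at most $m$ shortest paths in an induced subgraph $G[T]$, all starting at one vertex $v$. Then $Y$ has an $m^2$-clustered subset of weight at least $(1-\frac1m)w(Y)$.
\end{enumerate}
Indeed, at most $m$ vertices in $Y$ are at any given distance from $v$ in $G[T]$, and the distances of adjacent vertices differ by at most $1$. Partition $Y$ into $m$ classes by distance modulo $m$, and delete the lightest class.

Choose a family of disjoint eggs, covering as many vertices as possible, such that:
\begin{itemize}
\item the eggs can be coloured with $t-1$ colours so that adjacent eggs get distinct colours, and
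\item for each component $Q$ of the subgraph induced by the uncovered vertices, the eggs adjacent to $Q$ are pairwise adjacent.
\end{itemize}
The empty family has these properties. If every vertex is covered, then giving each yolk the colour of its egg proves the theorem.

Otherwise, let $Q$ be an uncovered component, and let $X_1,\dots,X_q$ be the eggs adjacent to $Q$. Since $G$ has no $K_t$-minor, $q\leq t-2$. Let $T\subseteq V(Q)$ be a minimal connected set that is adjacent to every $X_i$. Let $R$ be the set of vertices in $T$ that are not cut-vertices of $G[T]$.

\textbf{Case I:} $|R|\leq m$. The leaves of a breadth-first spanning tree of $G[T]$ are in $R$. So $T$ is an egg by $(*)$. Add $T$ to the family, with a colour not used on $X_1,\dots,X_q$. Each component of $Q-T$ is adjacent only to eggs among $X_1,\dots,X_q,T$, and these are pairwise adjacent.

\textbf{Case II:} $|R|>m$. Choose $m$ vertices in $R$, and let $v$ be the lightest of them. By the minimality of $T$, for some $i$ the only vertex in $T$ adjacent to $X_i$ is $v$. Take a shortest path in $G[T]$ from $v$ to each of the other $m-1$ chosen vertices, and let $Y$ be the set of vertices on these paths. Then $w(v)\leq w(Y)/m$. By $(*)$, $Y-\{v\}$ has an $m^2$-clustered subset of weight at least $(1-\frac2m)w(Y)$. This subset is not adjacent to $X_i$, so $X_i\cup Y$ is an egg. Replace $X_i$ by $X_i\cup Y$. Every egg adjacent to $Y$ is one of $X_1,\dots,X_q$, so no new pair of eggs becomes adjacent. The components of $Q-Y$ are adjacent only to these $q$ eggs.

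In both cases the two properties are maintained and more vertices are covered, which is a contradiction.
\end{proof}

\section{Final Remarks}

The proof of Theorem~\ref{thm:main} gives clustering $O((\log t)^{636})$. We have not tried to optimise the exponent, and Theorem~\ref{thm:lower} shows only that it must be at least $1$.

We have not been able to remove the $O(\log^2t)$ extra colours. One logarithmic factor comes from the Local Lemma in Lemma~\ref{lem:induction}, and the other from the passage to unweighted graphs in Lemma~\ref{lem:random}. We expect that neither is needed.

\begin{conjecture}
Every graph with no $K_t$-minor is $(t-1)$-choosable with clustering $(\log t)^{O(1)}$.
\end{conjecture}

For ordinary colouring, we know no reason why the clustering should grow with $t$ at all. This suggests the following replacement for the Hadwiger Conjecture.

\begin{conjecture}\label{con:constant}
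There is an absolute constant $c$ such that for all $t$, every graph with no $K_t$-minor is $(t-1)$-colourable with clustering $c$.
\end{conjecture}

Conjecture~\ref{con:constant} would imply both Theorem~\ref{thm:DEMW} and the linear bound of Norin and Steiner~\cite{NS}. Theorem~\ref{thm:almost} shows that it holds after deleting any fixed positive fraction of the weight. By Theorem~\ref{thm:lower}, a proof would have to use the fact that all vertices have the same list.

\end{document}
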